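# Optimal Pseudo-Weights and the Efficiency Bound for Population Inference from a Cohort and a Reference Survey

Claude

*Autonomous unpublished manuscript*

**SUMMARY**

Volunteer cohorts are often weighted to a reference survey through a parametric model for participation. Wang, Graubard, Katki and Li proved that their scaled estimators, IPSW.S and KW.S, are root-$n$ consistent, and asked which scaling minimizes the variance. We determine the smallest asymptotic variance with which any estimator can estimate the finite population mean, and we construct pseudo-weights that attain it. The weights are positive and do not use the outcome, so one set serves all outcomes. No outcome model or smoothness condition is needed. The results cover stratified multistage surveys, non-negligible sampling fractions, and both known and unknown overlap between the samples. The lower bound rests on a characterization of the information that remains when records are pooled without labels. In a simple example, KW.S, IPSW.S at every scale, and several more recent estimators exceed the bound by an arbitrarily large factor. We also give a consistent variance estimator and a closed form for the bound under element sampling.

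Keywords: Nonprobability cohorts, pseudo-weights, local asymptotic minimax bound, complex survey design, unknown overlap.

# 1 INTRODUCTION

A volunteer cohort records the outcome of interest, but its participation rates are unknown. A probability survey has known weights, but usually lacks the outcome. Propensity score (PS) methods use the covariates common to both samples to create pseudo-weights for the cohort. Wang et al. (2020b) studied inverse PS weighting (IPSW) and kernel weighting (KW; Wang et al., 2020a) after rescaling the survey weights in the PS fit. Their Theorem 2 gives root-$n$ consistency and linearization variances for the resulting IPSW.S and KW.S estimators under a log-linear participation model. They left the optimal scale open.

Most later work improves the estimation of the participation model. Alternatives to the pseudo-likelihood of Chen, Li, and Wu (2020) include implicit logistic regression (Savitsky et al., 2023; Beresovsky, Gershunskaya, and Savitsky, 2023), the best linear unbiased estimating equation of Beaumont et al. (2024), and conditional likelihood, which Leedy and Kim (2026) combine with calibration. These methods are not shown to be optimal for the population mean.

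Efficiency bounds are known in neighboring problems. Chen, Hong, and Tarozzi (2008) treat independent observations with a parametric PS. Morikawa and Kim (2026) treat two samples when both record the outcome, the overlap is known, and covariates are available for the whole population. Chiba and Morikawa (2026) treat a single complex survey, again with covariates known for all units. We know of no bound for the cohort problem with a clustered survey and an overlap that is neither negligible nor observed.

In this paper we find that bound and attain it. Section 3 places existing estimators in a common class and shows that scaling can fall arbitrarily short. Theorem 1 shows that a new estimator, IPSW.E, has the smallest variance in the class. Theorem 2 shows that no estimator, inside or outside the class, does better in the local asymptotic minimax sense.

The construction borrows from calibration (Deville and Särndal, 1992) and from the generalized method of moments with regularized weighting (Hansen, 1982; Carrasco and Florens, 2000). The lower bound uses the decomposition of Hoeffding (1948). It is related to work on information loss (Le Cam and Yang, 1988), on samples whose pairing has been lost (Bai and Hsing, 2005), and on random estimands (Zhang, 2005).

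# 2 BASIC SETTING

The finite population $FP$ has $N$ units, grouped into a known number $K$ of blocks. A block may be one unit, a primary sampling unit (PSU), or a small stratum. Unit $i$ has covariates $x_i$ and outcome $y_i$. The target is $\mu=N^{-1}\sum_{i\in FP}y_i$.

For a block, let $\zeta$ collect its size $M$, its covariates, its design variables, and a frame variable $u$. The variable $u$ is known for every block and may be empty. Within each block the survey $s_s$ is drawn by a known design that depends only on $\zeta$. This design may have any number of stages and may select no unit. Write $\delta_i^{(s)}$, $\pi_i^{(s)}$ and $\pi_{ij}^{(s)}$ for the inclusion indicators and the first- and second-order probabilities, with $\pi_{ii}^{(s)}=\pi_i^{(s)}$, and put $d_i=1/\pi_i^{(s)}$. The *survey record* $\xi$ of a block is a function of $(\zeta,\delta^{(s)})$. It contains $u$, the covariates and inclusion probabilities of the sampled units, and any other released design information.

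The cohort $s_c$ has indicators $\delta_i^{(c)}$. We assume the following.

**A1.** Given the population and the survey, the $\delta_i^{(c)}$ are independent, with probabilities $\pi_i=\pi(x_i;\beta)$.

**A2.** For some $\epsilon>0$, all $\pi_i$ and $\pi_i^{(s)}$ lie in $[\epsilon,1-\epsilon]$, and $\pi_{ij}^{(s)}\ge\epsilon$ within blocks.

Put
$$v_i=\frac{\partial\log\pi_i}{\partial\beta},\qquad r_i=\frac{1-\pi_i}{\pi_i},\qquad U_i=\frac{\delta_i^{(c)}}{\pi_i}-1,\qquad W_i=\delta_i^{(s)}d_i .$$
The model of Wang et al. (2020b) is $\pi_i=\exp(\beta^Tx_i)$, for which $v_i=x_i$.

Let $\mathcal X_0$ be the known set of covariate values at which records in the two files can be matched, and put $\lambda_i=\delta_i^{(s)}I(x_i\in\mathcal X_0)$. With categorical covariates and no identifiers, $\mathcal X_0$ is empty. With identifiers, or a continuous covariate recorded exactly in both files, it is the whole space. For a block, let $\omega$ consist of $\xi$ and of $(\delta_i^{(c)},\delta_i^{(c)}y_i)$ for the units with $\lambda_i=1$. Let $C$ be the multiset of pairs $(x_i,y_i)$ of its other cohort members. **The data are the unordered records $\omega_1,\dots,\omega_K$ and the pooled file $C_1+\cdots+C_K$.** In particular, the cohort file has no block labels.

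For asymptotics, let $z=(\zeta,y,\delta^{(s)},\delta^{(c)})$ describe a block and have law $P$. Let $G$ be a finite-valued function of $\xi$ whose law given $\zeta$ depends only on $u$. The blocks $z_1,\dots,z_K$ are independent, and $KP(G=j)+O(1)$ of them have law $P(\cdot\mid G=j)$. A constant $G$ gives identically distributed blocks. Taking $G$ to be the stratum together with the PSU selection indicator gives stratified simple random sampling of PSUs without replacement.

Below, $E$, $\langle\cdot,\cdot\rangle$ and the norm of a function refer to $P$, and $\sum_i$ without a range runs over one block. Put $\bar M=EM$. Let $F$ be the law of a unit, so that $Ff=E\sum_if(x_i,y_i)/\bar M$. Put $\mu_0=Fy$ and $m(x)=F(y\mid x)$.

A *control* is a square-integrable function $b(\xi)$ with $E(b\mid\zeta)=0$. Controls express what is known from the frame and the design, and they form a closed subspace $\mathcal B$. For example, suppose a block is taken whole with probability $p$, with indicator $\delta$, and only $u$ is seen otherwise. Solving $E(b\mid\zeta)=0$ shows that the controls are exactly the functions $(\delta/p-1)f(u)$.

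# 3 LIMITS OF SCALING THE SURVEY WEIGHTS

We say that $\hat\mu$ has influence function $\psi$ if
$$\bar M\sqrt K(\hat\mu-\mu)=K^{-1/2}\sum_k\psi(z_k)+o_p(1).$$
For square-integrable functions $g,h$ of $x$ and $b\in\mathcal B$, define
$$\psi(g,h,b)=\sum_iU_i\{y_i-\mu_0-g(x_i)-\lambda_ih(x_i)\}+\sum_i(W_i-1)g(x_i)+b(\xi).\tag{3.1}$$
The function $g$ moves part of the estimation from the cohort to the survey, and $h$ uses the matched records. Let $\Psi$ be the set of functions (3.1) that satisfy
$$E\sum_iv_i\{y_i-\mu_0-g(x_i)-\lambda_ih(x_i)\}=0.\tag{3.2}$$
This constraint removes the first-order effect of estimating $\beta$. The set $\Psi$ is closed and affine (Appendix A.1), so it has a unique element $\psi^*$ of least norm. Define
$$V^*=\frac{E\psi^{*2}}{\bar M^2}=\min_{\psi\in\Psi}\frac{E\psi^2}{\bar M^2}.\tag{3.3}$$
An estimator with influence function in $\Psi$ has asymptotic variance at least $V^*$.

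Many existing methods estimate $\beta$ from an equation
$$\sum_{i\in FP}\{\delta_i^{(c)}/\pi(x_i;\beta)-W_i\}\,q(x_i;\beta)=0.$$
Taylor expansion shows that the IPSW mean then has influence function $\psi(g,0,0)$, where
$$g=e^T\Big(E\sum_iq_iv_i^T\Big)^{-1}q,\qquad e=E\sum_iv_i(y_i-\mu_0).$$
This $g$ satisfies (3.2). Writing $q=v/n(x)$, the main choices are listed below; the last two take $d$ to be a known function of $x$.

| Method | $n(x)$ |
|---|---|
| IPSW.S with scaling factor $a$ | $1+a/\pi$ |
| Pseudo-likelihood | $r$ |
| Implicit logistic regression | $1/\pi+d$ |
| Best linear unbiased equation, Poisson survey | $r+d-1$ |

The doubly robust estimator of Chen, Li, and Wu (2020), with both models correct, has $g=m-\mu_0$. It also belongs to the class.

*Simple Example*

Let blocks be single units, with $u$ and $\mathcal X_0$ empty. Let $x$ be uniform on $\{-1,0,1\}$ and $y=x$. Take the log-linear rates $\pi=(1/8,1/4,1/2)$ and Poisson survey weights $d=(\Lambda+1,\Lambda+1,2)$, where $\Lambda\ge1$. Constraint (3.2) forces $g=(\vartheta-1,-2\vartheta,\vartheta+1)$ for some $\vartheta$. With $b=-\kappa(W-1)$,
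$$3E\psi^2=20\vartheta^2+\Lambda(\vartheta-1-\kappa)^2+\Lambda(2\vartheta+\kappa)^2+(\vartheta+1-\kappa)^2 .$$
The choice $\vartheta=1/3$, $\kappa=-2/3$ gives $V^*\le56/27$ for every $\Lambda$. On the other hand, $E\psi^2\ge\Lambda(1-3\vartheta)^2/6$ for every $\kappa$.

For $q=v/n(x)$, the product $gn$ is linear in $x$, so
$$\vartheta=\frac{n(-1)-n(1)}{n(-1)+4n(0)+n(1)}.$$
The four methods in the table give, in order,
$$\frac{6a}{6+26a},\qquad\frac3{10},\qquad\frac{\Lambda+5}{5\Lambda+33},\qquad\frac{\Lambda+5}{5\Lambda+21}.$$
The doubly robust estimator has $\vartheta=0$. So does KW.S with a compactly supported kernel and a vanishing bandwidth, because it equals the post-stratified mean with probability tending to one. (The KW.S variance displayed by Wang et al. (2020b) has no term for the error in the survey cell totals and does not apply to this discrete score.)

All these values of $\vartheta$ are at most $3/10$. Each method therefore has variance at least $\Lambda/600$, at every scale $a$ and even with the best use of the known population size. The ratio to $V^*$ is unbounded.

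# 4 EFFICIENT PSEUDO-WEIGHTS AND THE EFFICIENCY BOUND

## 4.1 The IPSW.E Method

Start from a root-$K$ consistent estimator $\tilde\beta$, such as the one used by IPSW.S. Let $\tilde w_i$, $\tilde r_i$ and $\tilde v_i$ be $1/\pi_i$, $r_i$ and $v_i$ evaluated at $\tilde\beta$.

Choose functions $\phi_1,\phi_2,\dots$ of $x$ with dense span in $L^2(F_x)$, where $F_x$ is the law of $x$. Choose controls $\chi_1,\chi_2,\dots$ with dense span in $\mathcal B$. Such sequences exist for every design. For covariates in $[-1,1]^p$, one may take $\phi_j$ to be the $j$th monomial divided by $j$. Let $\phi$ and $\chi$ be the vectors of the first $J$ terms. For unit $i$ and block $k$, define
$$f_i=\begin{pmatrix}\phi(x_i)\\ \lambda_i\phi(x_i)\\0\end{pmatrix},\quad 
f_i^\circ=\begin{pmatrix}\phi(x_i)\\0\\0\end{pmatrix},\quad 
s_k=\begin{pmatrix}\sum_{i\in k}W_i\phi(x_i)\\0\\ \chi(\xi_k)\end{pmatrix},\quad 
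l_k=\begin{pmatrix}0\\ \sum_{i\in k}\lambda_i\phi(x_i)\\0\end{pmatrix}.$$
The imbalance between the samples, minus its derivative in $\beta$, and its covariance are estimated by
$$\hat D=\frac1K\Big\{\sum_{i\in s_c}\tilde w_if_i-\sum_k(s_k+l_k)\Big\},\qquad 
\hat B=\frac1K\sum_{i\in s_c}\tilde w_if_i\tilde v_i^T,$$
$$\hat\Sigma=\frac1K\sum_{i\in s_c}\tilde w_i\tilde r_if_if_i^T+\frac1K\sum_k\Big\{s_ks_k^T-\sum_{i,j\in k\cap s_s}\frac{f_i^\circ f_j^{\circ T}}{\pi_{ij}^{(s)}}\Big\}.$$
For a ridge parameter $\tau>0$, solve the linear system
$$\hat Q\begin{pmatrix}\hat\alpha\\ \hat\gamma\end{pmatrix}=\begin{pmatrix}\hat D\\0\end{pmatrix},\qquad 
\hat Q=\begin{pmatrix}\hat\Sigma+\tau I&\hat B\\ \hat B^T&0\end{pmatrix},\tag{4.1}$$
setting the solution to zero if $\hat Q$ is singular. The pseudo-weights and the estimator are
$$w_i^{E}=\tilde w_i\exp(-\tilde r_i\hat\alpha^Tf_i-\hat\gamma^T\tilde v_i),\qquad 
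\hat\mu^{E}=\frac{\sum_{i\in s_c}w_i^Ey_i}{\sum_{i\in s_c}w_i^E}.\tag{4.2}$$
The weights are positive and do not involve $y$.

For variance estimation, define for a number $\nu$
$$\hat c(\nu)=\frac1K\sum_{i\in s_c}\tilde w_i\tilde r_if_i(y_i-\nu),\qquad 
\hat e(\nu)=\frac1K\sum_{i\in s_c}\tilde w_i\tilde v_i(y_i-\nu).$$
Let $\hat\theta(\nu)$ be the first $3J$ coordinates of $\hat Q^{-1}(\hat c(\nu)^T,\hat e(\nu)^T)^T$. Taking $\nu=\hat\mu^E$, put
$$\hat V=\Big(\frac K{\sum_{i\in s_c}w_i^E}\Big)^2\Big\{\frac1K\sum_{i\in s_c}\tilde w_i\tilde r_i(y_i-\hat\mu^E)^2-2\hat\theta^T\hat c+\hat\theta^T\hat\Sigma\hat\theta\Big\}.$$

**Theorem 1.** *Under* **A1**, **A2** *and conditions* **C1–C3** *in Appendix A.1, $\hat\mu^E$ has influence function $\psi^*$. Hence*
$$\sqrt K(\hat\mu^E-\mu)\to N(0,V^*)\ \text{in distribution},$$
*and $\hat V\to V^*$ in probability (proof in Appendix A.2).*

The outcome needs only a finite variance. It may be correlated within blocks and related to the design variables. The number $J$ may grow at any rate, and $\tau=K^{-1/5}$ is valid when $\sum_j\chi_j^2$ is bounded.

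One may also use only a closed subspace of $\mathcal B$ that contains the controls $I(G=j)-P(G=j\mid u)$. The same proof then gives Theorem 1 with $b$ restricted to that subspace. The estimator is still at least as efficient as every one with influence function $\psi(g,0,0)\in\Psi$.

## 4.2 A Lower Bound for All Estimators

Two further conditions are needed.

**C4.** Given $\xi$ and the number $n$ of units in the block with $\lambda_i=0$, the covariates of these units, in random order, have a law absolutely continuous with respect to $F_x^n$.

**C5.** Either (a) given $\zeta$, the outcomes are independent with laws $F(\cdot\mid x_i)$; or (b) $\mathcal X_0$ is empty and the law of the outcomes given $\zeta$ has the same null sets as $\prod_iF(\cdot\mid x_i)$.

Condition C4 says that covariates reveal neither a unit's block nor any match beyond those already recorded. It always holds for discrete covariates. It also holds for element sampling with empty $u$ when $\mathcal X_0$ contains all non-atoms of $F_x$. Condition C5(a) is the block form of a noninformative survey. Condition C5(b) allows PSU effects and informative designs.

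We use local alternatives that keep the design and all these assumptions. Each replaces $\beta$ by $\beta+K^{-1/2}\gamma$ and perturbs the population law as follows.

- Under C5(a), multiply the law of $\zeta$ by $1+K^{-1/2}S_\zeta(\zeta)$, and multiply $F(\cdot\mid x)$ by $1+K^{-1/2}S_y(x,y)$.
- Under C5(b), multiply the law of $(\zeta,y)$ by $1+K^{-1/2}S_\zeta(\zeta,y)$, and put $S_y=0$.

Here $S_\zeta$ and $S_y$ are bounded, $E(S_\zeta\mid u)=0$, and $F(S_y\mid x)=0$. The score of the alternative is
$$S=S_\zeta+\sum_iS_y(x_i,y_i)+\sum_iU_i\gamma^Tv_i/r_i.\tag{4.3}$$
These scores form a linear space $\mathcal S$. Write $E_S$ for expectation under the alternative, and let $Z\sim N(0,1)$.

**Theorem 2.** *Assume* **A1**, **A2**, **C1**, **C2**, **C4** *and* **C5**. *Let $\ell(x)$ be a bounded, continuous, nonnegative, nondecreasing function of $|x|$. Every sequence of estimators satisfies*
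$$\sup_{\text{finite }I\subset\mathcal S}\ \liminf_{K\to\infty}\ \max_{S\in I}\ E_S\,\ell\{\sqrt K(\hat\mu-\mu)\}\ \ge\ E\,\ell(\sqrt{V^*}Z).\tag{4.4}$$
*Under* **C3**, *$\sqrt K(\hat\mu^E-\mu)\to N(0,V^*)$ under each alternative, so IPSW.E attains equality (proof in Appendices A.3 and A.4).*

In particular, an estimator with the same limit $N(0,V)$ under all the alternatives has $V\ge V^*$. This applies to matching and kernel estimators as well as to weighting estimators.

## 4.3 The Bound under Element Sampling

Let blocks be single units, with empty $u$ and constant $G$. Put
$$\sigma^2(x)=\operatorname{Var}(y\mid x),\quad r_s(x)=E(d-1\mid x),\quad \rho(x)=P(\lambda=1\mid x),\quad \bar r=(1-\rho)r.$$

**Corollary 1.** *In this setting, under* **C5**(a),
$$V^*=E(r\sigma^2)+\min_\kappa\Big[E\Big\{\frac{\bar r\,r_s}{\bar r+r_s}(m-\kappa)^2\Big\}+c_\kappa^T\mathcal I^{-1}c_\kappa\Big],$$
*where*
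$$c_\kappa=E\Big\{\frac{(1-\rho)r_s}{\bar r+r_s}(m-\kappa)v\Big\},\qquad 
\mathcal I=E\Big[\Big\{\frac{(1-\rho)^2}{\bar r+r_s}+\frac\rho r\Big\}vv^T\Big]$$
*(proof in Appendix A.5).*

Without matching, $\rho=0$, and $\mathcal I$ is the information of the best linear unbiased equation in Section 3.

Matching can matter even when the survey is tiny. Suppose that $\pi$ and $d$ are constant, $v$ consists of an intercept and $x$, and $\operatorname{Cov}(x,y)\ne0$. As $d\to\infty$, $d\,\mathcal I$ tends to $Evv^T$ without matching and to $Evv^T/(1-\pi)$ with it. The last term of $V^*$ dominates, so matching multiplies $V^*$ by a factor tending to $1-\pi$.

# 5 DISCUSSION

The question about the optimal scale is a special case of asking for the best use of the two samples, and Theorems 1 and 2 answer the larger question for the designs of Section 2. A single scale cannot in general suffice, because the best division of work between cohort and survey varies with the covariates. The IPSW.E weights make that division for all outcomes at once.

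Several limitations remain. Like Theorem 2 of Wang et al. (2020b), our results assume a correct participation model. IPSW.E exploits that model fully and need not share the robustness that KW showed in their simulations. We require bounded blocks and sampling probabilities bounded away from zero and one, so not every probability design is covered. When records can be matched and C5(a) fails, Theorem 1 still holds, but we do not claim optimality. The results are asymptotic, and the choice of $J$ and $\tau$ in small samples has not been studied.

**REFERENCE**

Bai, Z., and Hsing, T. (2005). The broken sample problem. *Probability Theory and Related Fields*, **131**, 528–552.

Beaumont, J.-F., Bosa, K., Brennan, A., Charlebois, J., and Chu, K. (2024). Authors' response: Some new developments on likelihood approaches to estimation of participation probabilities for non-probability samples. *Survey Methodology*, **50**(1).

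Beresovsky, V., Gershunskaya, J., and Savitsky, T. D. (2023). Review of quasi-randomization approaches for estimation from non-probability samples. arXiv:2312.05383.

Carrasco, M., and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. *Econometric Theory*, **16**, 797–834.

Chen, X., Hong, H., and Tarozzi, A. (2008). Semiparametric efficiency in GMM models with auxiliary data. *Annals of Statistics*, **36**, 808–843.

Chen, Y., Li, P., and Wu, C. (2020). Doubly robust inference with nonprobability survey samples. *Journal of the American Statistical Association*, **115**, 2011–2021.

Chiba, H., and Morikawa, K. (2026). Semiparametric efficient inference under non-informative complex survey designs. arXiv:2609.17288.

Deville, J.-C., and Särndal, C.-E. (1992). Calibration estimators in survey sampling. *Journal of the American Statistical Association*, **87**, 376–382.

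Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica*, **50**, 1029–1054.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Annals of Mathematical Statistics*, **19**, 293–325.

Le Cam, L., and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. *Annals of Statistics*, **16**, 483–520.

Leedy, C., and Kim, J. K. (2026). Data integration using propensity score weighting under missing at random. arXiv:2611.03353.

Morikawa, K., and Kim, J. K. (2026). Semiparametric efficient data integration using the dual-frame sampling framework. arXiv:2601.08707.

Savitsky, T. D., Williams, M. R., Gershunskaya, J., and Beresovsky, V. (2023). Methods for combining probability and nonprobability samples under unknown overlaps. *Statistics in Transition*, **24**(5), 1–34.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

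Wang, L., Graubard, B. I., Katki, H. A., and Li, Y. (2020a). Improving external validity of epidemiologic cohort analyses: a kernel weighting approach. *Journal of the Royal Statistical Society A*, **183**, 1293–1311.

Wang, L., Graubard, B. I., Katki, H. A., and Li, Y. (2020b). Efficient and robust propensity-score-based methods for population inference using epidemiologic cohorts. arXiv:2011.14850.

Zhang, C.-H. (2005). Estimation of sums of random variables: examples and information bounds. *Annals of Statistics*, **33**, 2022–2041.

# APPENDIX

## A.1 Regularity Conditions and Properties of $\psi^*$

All variables take values in standard Borel spaces, so the $L^2$ spaces are separable.

**C1.** $M$ is bounded by a constant $M_0$, $\bar M>0$, and $Fy^2<\infty$.

**C2.** Near the true $\beta$, the function $\pi(x;\cdot)$ has two continuous derivatives, bounded uniformly in $x$. The matrix $Fvv^T$ is positive definite.

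**C3.** $\tilde\beta-\beta=O_p(K^{-1/2})$. The sequences of Section 4.1 are scaled so that $\sum_j\sup_x\phi_j^2<\infty$ and $\sum_jE\chi_j^2<\infty$. Also $J\to\infty$ and $\tau\to0$. If $\sum_j\chi_j^2$ is bounded, we require $K\tau^4\to\infty$. Otherwise $\tau$ decreases slowly enough, as specified in A.2.

Given $(\zeta,y,\delta^{(s)})$, the $U_i$ are independent with mean zero and variance $r_i$. Therefore
$$\|\psi(g,h,b)-\psi(0,0,0)\|^2=E\sum_ir_i\{g(x_i)+\lambda_ih(x_i)\}^2+\Big\|\sum_i(W_i-1)g(x_i)+b\Big\|^2 .$$
By A2, this bounds a positive multiple of $Fg^2+F\{h^2I(x\in\mathcal X_0)\}+Eb^2$. Hence $\Psi$ is closed. It is nonempty because it contains $\psi(m-\mu_0,0,0)$.

Every $\psi\in\Psi$ has $E(\psi\mid\zeta,y)=0$. By minimality, $\psi^*$ is orthogonal to all controls, including $I(G=j)-P(G=j\mid u)$. Together these facts give $E(\psi^*\mid G)=0$.

An estimator with influence function $\psi\in\Psi$ has asymptotic variance $\|\psi-E(\psi\mid G)\|^2/\bar M^2$. The function $E(\psi\mid G)$ is a control plus a function of $u$, and functions of $u$ are orthogonal to $\Psi$. So this variance is at least $V^*$, as stated in Section 3.

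## A.2 Proof of Theorem 1

For one block, let $D=\sum_i\delta_i^{(c)}f_i/\pi_i-s-l$. Equivalently, $D=\sum_iU_if_i-(s-\sum_if_i^\circ)$, and $E(s\mid\zeta)=\sum_if_i^\circ$. Put
$$\Sigma=EDD^T,\qquad B=E\sum_if_iv_i^T,\qquad c=E\sum_ir_if_i(y_i-\mu_0).$$
For $\theta=(\theta_1,\theta_2,\theta_3)\in\mathbb R^{3J}$, let
$$\psi_\theta=\sum_iU_i(y_i-\mu_0)-\theta^TD=\psi(\theta_1^T\phi,\theta_2^T\phi,\theta_3^T\chi).$$
Constraint (3.2) becomes $B^T\theta=e$, and
$$E\psi_\theta^2=E\sum_ir_i(y_i-\mu_0)^2-2\theta^Tc+\theta^T\Sigma\theta.\tag{A.1}$$

*Step 1: the population problem.* The $\phi_j$ have dense span and $Fvv^T$ is positive definite. Hence $B$ has full column rank for all $J\ge J_0$, for some $J_0$. Its least singular value does not decrease with $J$. The norms of $B$, $\Sigma$ and $c$ are bounded uniformly in $J$.

Let $Q$ be $\hat Q$ with $\Sigma$ and $B$ in place of their estimates. We claim that $\|Q^{-1}\|=O(\tau^{-1})$. Suppose $(\Sigma+\tau I)\theta+B\gamma=c'$ and $B^T\theta=e'$, and write $\theta=B(B^TB)^{-1}e'+\theta_0$, so that $B^T\theta_0=0$. Multiplying the first equation by $\theta_0^T$ gives $\tau\|\theta_0\|=O(\|c'\|+\|e'\|)$. The first equation then bounds $\gamma$ by the same order as $\theta$, which proves the claim.

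Let $\theta_K$ be the first $3J$ coordinates of $Q^{-1}(c^T,e^T)^T$. It minimizes $E\psi_\theta^2+\tau\|\theta\|^2$ subject to $B^T\theta=e$.

Approximate $\psi^*$ by a function $\psi_\theta$ with finitely many nonzero coefficients. A small change in the coefficients of $\phi_1,\dots,\phi_{J_0}$ makes it satisfy the constraint exactly. This fixed $\theta$ is a competitor for all large $K$, and $\tau\to0$. Hence $E\psi_{\theta_K}^2\to E\psi^{*2}$. Since $\psi^*$ is the element of least norm in the affine set $\Psi$,
$$\|\psi_{\theta_K}-\psi^*\|^2=E\psi_{\theta_K}^2-E\psi^{*2}\to0.\tag{A.2}$$

*Step 2: estimation error.* Write $\hat c$, $\hat e$ and $\hat\theta$ for the versions with $\nu=\mu_0$. With $\beta$ in place of $\tilde\beta$, the summands of $\hat D,\hat B,\hat c,\hat e,\hat\Sigma$ over blocks have $P$-means $0,B,c,e,\Sigma$. They are coordinate projections of variables with values in fixed Hilbert spaces, using the Hilbert–Schmidt norm for matrices. Chebyshev's inequality and C2 therefore give, uniformly in $J$,
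$$\|\hat D\|+\|\hat B-B\|+\|\hat c-c\|+\|\hat e-e\|=O_p(K^{-1/2}),\qquad\|\hat\Sigma-\Sigma\|=O_p(\epsilon_K).$$
Here $\epsilon_K=K^{-1/2}$ if $\sum_j\chi_j^2$ is bounded. Otherwise the law of large numbers supplies some $\epsilon_K\to0$, which we take to be at least $K^{-1/2}$. In both cases, the requirement on $\tau$ in C3 is $\epsilon_K/\tau^2\to0$.

It follows that $\|\hat Q^{-1}\|=O_p(\tau^{-1})$ and
$$\|\hat\alpha\|+\|\hat\gamma\|=O_p(K^{-1/2}\tau^{-1}),\qquad\|\hat\theta-\theta_K\|=O_p(\epsilon_K\tau^{-2})=o_p(1).$$

*Step 3: expansion.* The exponent in (4.2) is $O_p(K^{-1/2}\tau^{-1})$, uniformly in $i$. So $K^{-1}\sum_{s_c}w_i^E\to\bar M$ in probability, and
$$\frac1K\sum_{s_c}w_i^E(y_i-\mu_0)=\frac1K\sum_{s_c}\tilde w_i(y_i-\mu_0)-(\hat c^T\hat\alpha+\hat e^T\hat\gamma)+O_p(K^{-1}\tau^{-2}).$$
The remainder is $o_p(K^{-1/2})$. By the symmetry of $\hat Q$,
$$\hat c^T\hat\alpha+\hat e^T\hat\gamma=\hat\theta^T\hat D=\theta_K^T\hat D+o_p(K^{-1/2}).$$
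Taylor expansion in $\beta$, with $\|\theta_K\|=O(\tau^{-1})$ and $B^T\theta_K=e$, gives
$$\theta_K^T\hat D=\frac1K\sum_k\theta_K^TD_k-e^T(\tilde\beta-\beta)+O_p(K^{-1}\tau^{-1}),$$
$$\frac1K\sum_{s_c}\tilde w_i(y_i-\mu_0)=\frac1K\sum_{s_c}\frac{y_i-\mu_0}{\pi_i}-e^T(\tilde\beta-\beta)+O_p(K^{-1}).$$
The terms in $\tilde\beta-\beta$ cancel. Now subtract
$$\bar M(\mu-\mu_0)=K^{-1}\sum_{FP}(y_i-\mu_0)+o_p(K^{-1/2})$$
to obtain $\bar M\sqrt K(\hat\mu^E-\mu)=K^{-1/2}\sum_k\psi_{\theta_K}(z_k)+o_p(1)$. By (A.2), $\psi_{\theta_K}$ may be replaced by $\psi^*$. Since $E(\psi^*\mid G)=0$, the central limit theorem gives the stated limit.

*Step 4: the variance estimator.* The bounds of Step 2 also hold with $\nu=\hat\mu^E$. We have $\hat\theta^T(\hat\Sigma-\Sigma)\hat\theta=O_p(\epsilon_K\tau^{-2})$ and $\hat\theta^T(\hat c-c)=O_p(K^{-1/2}\tau^{-1})$. Also $\theta_K^T\Sigma\theta_K$ is bounded by (A.2), and $\|\hat\theta-\theta_K\|=o_p(1)$. The expression in braces in $\hat V$ therefore equals (A.1) at $\theta_K$, up to $o_p(1)$. This tends to $E\psi^{*2}$. ∎

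## A.3 The Information in Pooled Records

Let $L_0^2=\{f\in L^2(P):E(f\mid G)=0\}$. Let $\mathcal H$ consist of those $t\in L_0^2$ such that, for every $n$, the sum $t(z_1)+\dots+t(z_n)$ is $P^n$-almost surely a function of $(\omega_1,\dots,\omega_n,C_1+\dots+C_n)$. This is a closed subspace. Let $\Pi$ be the orthogonal projection onto it.

**Lemma 1.** *Let $f\in L_0^2$ be bounded, and let $E_s$ denote expectation when $P$ is replaced by $(1+sK^{-1/2}f)P$. If $T_K$ is a function of the data with $|T_K|\le1$, then*
$$\limsup_K|E_1T_K-E_0T_K|\le\|\Pi f\|.$$

*Proof.* The replacement leaves the law of $G$ unchanged. Fix $s\in[0,1]$ and put
$$t_K(z)=\sqrt K\{E_s(T_K\mid z_k=z)-E_sT_K\},$$
where $k$ is any block in group $G(z)$. By symmetry, the choice of $k$ does not matter.

In the Hoeffding decomposition of $T_K$, the components $T_A$, $A\subset\{1,\dots,K\}$, are orthogonal, and their second moments sum to at most one. The singletons give $\|t_K\|\le1+o(1)$, uniformly in $s$. Differentiating the product density gives
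$$\frac{d}{ds}E_sT_K=\frac1K\sum_kE(ft_K\mid G=G_k)=\langle f,t_K\rangle+o(1).\tag{A.3}$$

A set $A$ of fixed size $n$ has the same group composition as at least a constant multiple of $K^n$ sets, and all of these have the same second moment. Hence $E_sT_A^2=O(K^{-n})$. For every fixed $A$, it follows that
$$\sqrt K\{E_s(T_K\mid z_k,\ k\in A)-E_sT_K\}=\sum_{k\in A}t_K(z_k)+O(K^{-1/2})\quad\text{in }L^2 .$$
The left side is a function of $(\omega_k)_{k\in A}$ and $\sum_{k\in A}C_k$. Such functions form a closed, hence weakly closed, subspace. This holds for every assignment of groups to $A$, and the groups are functions of the $\omega_k$.

Every weak limit point of $t_K$ therefore belongs to $\mathcal H$ and has norm at most one. So $\limsup_K|\langle f,t_K\rangle|\le\|\Pi f\|$. Integrate (A.3) over $s$ and apply Fatou's lemma. ∎

**Lemma 2.** *Under* **C4** *and* **C5**, *every $t\in\mathcal H$ has the form*
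$$t=A(\omega)+\sum_i(1-\lambda_i)\delta_i^{(c)}\eta(x_i,y_i),\tag{A.4}$$
*with $A\in L^2(P)$ and $\eta\in L^2(F)$. In particular, $\sum_kt(z_k)$ is a function of the data.*

*Proof.* Taking $n=1$ in the definition of $\mathcal H$ shows that $t=t(\omega,C)$. We use three consequences of the assumptions.

1. $P(C=\emptyset\mid\omega)\ge\epsilon^{M_0}$.
2. The law of the single point of $C$, given $|C|=1$, is bounded above and below by positive multiples of $F$. This follows from A1, A2 and C1.
3. Given $|C|=n$, the joint law of $\omega$ and the randomly ordered points of $C$ is absolutely continuous with respect to $P_\omega\otimes F^n$. This follows from C4 and C5.

Put $A(\omega)=t(\omega,\emptyset)$ and $\eta(w)=E\{t-A(\omega)\mid C=\{w\}\}$. These are square-integrable by facts 1 and 2.

Fix $n\ge1$ with $P(|C|=n)>0$. Draw $(\omega_0,\{w_1,\dots,w_n\})$ from $P$ given $|C|=n$. Then draw $\omega_j$ from $P(d\omega\mid C=\{w_j\})$, independently for $j=1,\dots,n$. Consider two arrangements of $n+1$ blocks:
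$$(\omega_0,\{w_1,\dots,w_n\}),\ (\omega_1,\emptyset),\ \dots,\ (\omega_n,\emptyset)$$
and
$$(\omega_0,\emptyset),\ (\omega_1,\{w_1\}),\ \dots,\ (\omega_n,\{w_n\}).$$
Both have laws absolutely continuous with respect to that of $n+1$ independent blocks. For the first, fact 3 with one point gives $P(d\omega\mid C=\{w\})\ll P_\omega$ for almost every $w$, and fact 1 applies. For the second, use facts 1 to 3 directly.

The two arrangements have the same records $\omega_j$ and the same pooled file. The sums of $t$ over them therefore agree almost surely:
$$t(\omega_0,\{w_1,\dots,w_n\})-A(\omega_0)=\sum_{j=1}^n\{t(\omega_j,\{w_j\})-A(\omega_j)\}.$$
Taking the expectation given $(\omega_0,w_1,\dots,w_n)$ proves (A.4). ∎

## A.4 Proof of Theorem 2

Write $\Delta_K(f)=K^{-1/2}\sum_kf(z_k)$. Each local alternative preserves the law of $G$ and has block density $1+K^{-1/2}S+O(K^{-1})$ relative to $P$. Hence $\mathcal S\subset L_0^2$, and the log likelihood ratio of the complete data is
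$$\Delta_K(S)-\|S\|^2/2+o_p(1).$$
The same expansion holds for the laws in Lemma 1. All these laws are contiguous to the unperturbed law.

Since $E(\psi^*\mid\zeta,y)=0$, the function $\psi^*$ is orthogonal to the first two terms of (4.3). By (3.2) it is orthogonal to the third. Thus
$$\langle\psi^*,S\rangle=0\qquad(S\in\mathcal S).\tag{A.5}$$
Theorem 1 and Le Cam's third lemma now give the claim about IPSW.E. It remains to prove (4.4).

*Step 1: $\Pi\psi^*$ lies in the closure of $\Pi\mathcal S$.* It suffices to show that every $t\in\mathcal H$ orthogonal to $\mathcal S$ is orthogonal to $\psi^*$. Write $t$ as in (A.4), and put $g_1(x)=-\pi(x)F(\eta\mid x)$.

Suppose first that C5(a) holds. Then $E(A\mid\zeta,\delta^{(s)})$ is a function of $\xi$. So, for some function $b_1$ of $\xi$,
$$E(t\mid\zeta,\delta^{(s)})=\sum_i(W_i-1)g_1(x_i)+b_1(\xi).$$
Orthogonality to all $S_\zeta$ gives $E(t\mid\zeta)=E(t\mid u)$. Hence $b_2=b_1-E(t\mid u)$ is a control.

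When $\lambda_i=0$, we have $E(tU_i\mid\zeta,\delta^{(s)})=-r_ig_1(x_i)$. By the Riesz representation theorem, there is a square-integrable $h_1$ such that, for all square-integrable $f$,
$$E\sum_i\lambda_if(x_i)\,tU_i=-E\sum_i\lambda_if(x_i)r_i\{g_1(x_i)+h_1(x_i)\}.$$
Put $t_1=\psi(g_1,h_1,b_2)-\psi(0,0,0)$. These identities show that $\langle t,R\rangle=\langle t_1,R\rangle$ for every square-integrable function of the form
$$R=\sum_iU_i\{R_1(x_i)+\lambda_iR_2(x_i)\}+R_0(\zeta,\delta^{(s)}),\qquad E(R_0\mid u)=0.\tag{A.6}$$
The last term of (4.3) has this form, so $E\sum_iv_i\{g_1(x_i)+\lambda_ih_1(x_i)\}=0$. Thus $\psi^*+st_1\in\Psi$ for all real $s$, and minimality gives $\langle\psi^*,t_1\rangle=0$.

Let $\varepsilon_i=y_i-m(x_i)$. Then $\psi^*=\sum_iU_i\varepsilon_i+R$, with $R$ of the form (A.6). The function $t_1$ does not involve $y$, so it is orthogonal to $\sum_iU_i\varepsilon_i$. Also $U_i-r_i$ vanishes when $\delta_i^{(c)}=1$, and $t$ does not depend on $y_i$ when $\delta_i^{(c)}=0$. Hence
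$$\Big\langle t,\sum_iU_i\varepsilon_i\Big\rangle=\Big\langle t,\sum_ir_i\varepsilon_i\Big\rangle=0,$$
because $\sum_ir_i\varepsilon_i$ is a limit of scores $\sum_iS_y$. We conclude that $\langle t,\psi^*\rangle=\langle t_1,\psi^*\rangle=0$.

Now suppose that C5(b) holds. Orthogonality to all $S_\zeta$ gives
$$E(A\mid\zeta)+\sum_i\pi_i\eta(x_i,y_i)=E(t\mid u)\quad\text{almost surely}.$$
By C5(b), this identity also holds when the outcomes are drawn independently given $\zeta$. A sum of independent variables is constant only if each is constant, so $\eta$ depends on $x$ alone. Therefore $t=E(t\mid u)+t_1$, where $t_1=\psi(g_1,0,b_2)-\psi(0,0,0)$ for a control $b_2$. Orthogonality to the last term of (4.3) again gives $\psi^*+st_1\in\Psi$, and so $\langle t,\psi^*\rangle=0$.

*Step 2: passing to a limit.* Rescale $\ell$ so that the error is measured by $X_K=\bar M\sqrt K(\hat\mu-\mu)$. Let $\mathcal R$ be the left side of (4.4). We must show that $\mathcal R\ge E\ell(\|\psi^*\|Z)$.

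Write $\psi^*=\psi(g,h,b)$. Then
$$\psi^*+\sum_i(y_i-\mu_0)=\sum_i\frac{\delta_i^{(c)}}{\pi_i}\{y_i-\mu_0-g(x_i)-\lambda_ih(x_i)\}+\sum_i\{\lambda_ih(x_i)+W_ig(x_i)\}+b.$$
The sum of the right side over blocks is a function of the data, since $P$ is fixed. Hence $X_K=Y_K+\Delta_K(\psi^*)+o_p(1)$, where $Y_K$ is a function of the data.

Fix $S\in\mathcal S$. By a diagonal argument, there is a subsequence along which the risk at $sS$ has upper limit at most $\mathcal R$ for every rational $s$. Along a further subsequence, $(Y_K,\Delta_K(\cdot))$ converges in finite-dimensional distributions to $(Y,\Delta(\cdot))$ under the unperturbed law. Here $Y\in[-\infty,\infty]$, and $\Delta$ is a centered Gaussian process on $L_0^2$ with covariance $\langle\cdot,\cdot\rangle$. Put $\ell(\pm\infty)=\sup\ell$. Contiguity, followed by continuity in $s$, gives
$$\mathcal R\ge E\big[\ell\{Y+\Delta(\psi^*)\}\,e^{s\Delta(S)-s^2\|S\|^2/2}\big]\qquad(s\in\mathbb R).\tag{A.7}$$

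*Step 3: the unobservable part is independent noise.* Put $\psi_1=\Pi\psi^*$, $\psi_2=\psi^*-\psi_1$, $S_1=\Pi S$ and $S_2=S-S_1$. Let $\mathcal O=(Y,\Delta(\psi_1),\Delta(S_1))$. By Lemma 2, the variables that converge to $\mathcal O$ are functions of the data. Lemma 1 then shows that, for continuous $T$ with $|T|\le1$ and bounded $f\in L_0^2$,
$$\big|E\big[T(\mathcal O)\{e^{\Delta(f)-\|f\|^2/2}-1\}\big]\big|\le\|\Pi f\|.$$
Both sides are continuous in $f$, so the inequality extends to all of $L_0^2$. For $f$ orthogonal to $\mathcal H$, it gives $E(e^{\Delta(f)}\mid\mathcal O)=e^{\|f\|^2/2}$. Hence $(\Delta(\psi_2),\Delta(S_2))$ is independent of $\mathcal O$.

*Step 4: a normal location problem.* By (A.5), $\langle\psi_2,S_2\rangle=-\langle\psi_1,S_1\rangle$. Integrating the independent pair out of (A.7) gives
$$\mathcal R\ge E\big[\tilde\ell\{Y+\Delta(\psi_1)-s\langle\psi_1,S_1\rangle\}\,e^{s\Delta(S_1)-s^2\|S_1\|^2/2}\big],$$
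where $\tilde\ell(x)=E\ell(x+\|\psi_2\|Z)$ is again a nondecreasing function of $|x|$. If $\psi_1=0$, the right side is at least $\tilde\ell(0)=E\ell(\|\psi^*\|Z)$, as required.

Otherwise take $S_1\ne0$. The right side is the risk of a randomized estimator of $s\langle\psi_1,S_1\rangle$ based on one observation from $N(s,\|S_1\|^{-2})$. Infinite values of this estimator can be replaced by zero without increasing the risk. For such a loss, any randomized estimator of $cs$ from an observation $N(s,\sigma^2)$ has maximum risk at least $E\tilde\ell(c\sigma Z)$ (van der Vaart, 1998, Proposition 8.6). Hence
$$\mathcal R\ge E\,\ell\Big[\Big\{\|\psi_2\|^2+\frac{\langle\psi_1,S_1\rangle^2}{\|S_1\|^2}\Big\}^{1/2}Z\Big].$$
By Step 1, we may let $S_1\to\psi_1$. The expression in braces tends to $\|\psi^*\|^2$, which proves (4.4). ∎

## A.5 Proof of Corollary 1

The controls are $b=(\mu_0-\kappa)(W-1)$ for real $\kappa$. Put $e_0=m-\mu_0-g$ and $e_1=e_0-h$. Then
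$$E\psi^2=E(r\sigma^2)+E\{\bar re_0^2+\rho re_1^2+r_s(m-\kappa-e_0)^2\},$$
and (3.2) reads $E[v\{(1-\rho)e_0+\rho e_1\}]=0$. Write $e_0=r_s(m-\kappa)/(\bar r+r_s)+e_2$. Completing the square turns the second expectation into
$$E\Big\{\frac{\bar rr_s}{\bar r+r_s}(m-\kappa)^2\Big\}+E\{(\bar r+r_s)e_2^2+\rho re_1^2\},$$
and the constraint into $E[v\{(1-\rho)e_2+\rho e_1\}]=-c_\kappa$. By the Cauchy–Schwarz inequality, the last expectation is at least $c_\kappa^T\mathcal I^{-1}c_\kappa$. Equality holds at
$$e_2=-\frac{(1-\rho)v^T\mathcal I^{-1}c_\kappa}{\bar r+r_s},\qquad e_1=-\frac{v^T\mathcal I^{-1}c_\kappa}{r}.$$
Minimizing over $\kappa$ completes the proof. ∎
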